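\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Com}{Com}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Jl}{\mathcal J_{\log}}
\newcommand{\BH}{\mathcal B(\mathcal H)}

\title{Spectral characterization of sums of commutators in arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cJ$ be any ideal of compact operators on a separable Hilbert space. We prove that $T\in\cJ$ is a sum of two quasi-nilpotent members of $\cJ$ if and only if the arithmetic means of its eigenvalues are dominated by the geometric means of the singular values of some member of $\cJ$. From this we determine all ideals whose commutator subspace can be described by eigenvalues, and give the description. We also show that Kalton's criterion is valid exactly for the logarithmically closed ideals, identify the spectral traces on every ideal, and prove that every element of the commutator subspace is a sum of two commutators.
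\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cH$ is a separable infinite-dimensional complex Hilbert space, and an \emph{ideal} is a nonzero two-sided ideal of $\BH$ consisting of compact operators. The \emph{commutator subspace} $\Com\cJ$ of an ideal $\cJ$ is the set of finite sums of operators $[A,B]=AB-BA$ with $A\in\cJ$ and $B\in\BH$. For compact $T$ we write $s_n(T)$ for the singular values, and $\lambda_n=\lambda_n(T)$ for the nonzero eigenvalues, listed with algebraic multiplicity by decreasing modulus and followed by zeros if the list is finite. Let $\Sigma(\cJ)$ be the set of decreasing nonnegative sequences $v$ with $\diag\{v_n\}\in\cJ$.

Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} proved that a normal operator $T\in\cJ$ lies in $\Com\cJ$ if and only if
\begin{equation}\label{ces}
\diag\{\tfrac1n(\lambda_1+\cdots+\lambda_n)\}\in\cJ .
\end{equation}
Kalton, who had earlier treated the trace-class \cite{K89}, showed in \cite{K98} that normality can be dropped if $\cJ$ is \emph{geometrically stable}, that is, if $\Sigma(\cJ)$ is closed under passage to the geometric means
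\[
t_n(v)=(v_1\cdots v_n)^{1/n}.
\]
Dykema and Kalton \cite{DK} showed that for countably generated ideals this hypothesis is necessary. They also found ideals containing a quasi-nilpotent operator outside $\Com\cJ$. For such ideals no criterion in terms of eigenvalues can exist.

The strongest positive result known to us is due to Sukochev and Zanin \cite{SZ}. The \emph{logarithmic envelope} $\Jl$ consists of the compact operators $T$ such that, for some $v\in\Sigma(\cJ)$, we have $s_1(T)\cdots s_n(T)\le v_1\cdots v_n$ for all $n$. One calls $\cJ$ \emph{logarithmically closed} if $\Jl=\cJ$. Sukochev and Zanin extended Kalton's theorem to these ideals, which form a strictly larger class than the geometrically stable ones. They also decided which \emph{positive} traces on a general ideal are spectral, answering for such traces a question of Pietsch (\cite[Question 1]{SZ}).

Our purpose is to settle these problems for all ideals. The relevant condition on $T\in\cJ$ is that there exists $v\in\Sigma(\cJ)$ with
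\begin{equation}\label{geo}
\tfrac1n|\lambda_1+\cdots+\lambda_n|\le (v_1\cdots v_n)^{1/n}\qquad(n\ge1).
\end{equation}
For geometrically stable ideals this is equivalent to \eqref{ces}. We prove, with no hypothesis on $\cJ$, that \eqref{geo} holds if and only if $T$ differs from an element of $\Com\cJ$ by a quasi-nilpotent operator, and if and only if $T$ is a sum of \emph{two} quasi-nilpotent members of $\cJ$ (Theorem \ref{main}). For instance, every operator in the Schatten class $\mathcal C_p$, $p>1$, is a sum of two quasi-nilpotents in $\mathcal C_p$. Sums of two quasi-nilpotents in $\BH$ were characterized by Fong and Sourour \cite{FS}.

To state the consequences, put, for a strictly positive decreasing sequence $v$,
\[
M_n(v)=\sum_{j=1}^n\log\frac{v_j}{v_n},\qquad r_n(v)=\sum_{n<j\le n+M_n(v)}v_j .
\]
We call $\cJ$ \emph{tail stable} if for each strictly positive $v\in\Sigma(\cJ)$ there is $u\in\Sigma(\cJ)$ with $r_n(v)\le nu_n$ for all $n$. We show that membership of $\Com\cJ$ is determined by the eigenvalues if and only if $\cJ$ is tail stable, and that the criterion is then \eqref{geo} (Theorem \ref{tail}). This class strictly contains the logarithmically closed ideals. The two halves of Kalton's criterion turn out to have different ranges of validity. Condition \eqref{ces} is sufficient for $T\in\Com\cJ$ exactly when $\cJ$ is tail stable, and it is necessary exactly when $\cJ$ is logarithmically closed (Theorem \ref{logc}). We also answer Pietsch's question without assuming positivity (Corollary \ref{traces}).

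Finally we show that two commutators always suffice, even if their factors are required to lie in ideals $\cI_1,\cI_2$ with $\cI_1\cI_2=\cJ$ (Theorem \ref{two}). The bounds in \cite{DFWW} are four in general and three when $\cI_2=\BH$. One commutator is not enough in general, by a theorem of Brown \cite{B}, although recent work of Liu \cite{L} and Liu and Yang \cite{LY} shows that it is enough for the compact operators and for $\mathcal C_p$ with $p>2$.

We use the theorems of \cite{DFWW} and \cite{SZ}, and through the latter Kalton's subharmonic estimate. These give the necessary conditions on sums of quasi-nilpotents. The work below consists of constructions in the opposite direction.

\section{The key results}

We use freely the following standard facts. An operator $T$ belongs to $\cJ$ if and only if $(s_n(T))\in\Sigma(\cJ)$. The set $\Sigma(\cJ)$ is closed under sums, positive multiples, passage to smaller decreasing sequences, and the dilations $v\mapsto(v_{\lceil n/m\rceil})_n$. Unless $\cJ$ is the finite rank ideal, $\Sigma(\cJ)$ contains a strictly positive sequence. The vectors $(e_n)$ form a fixed orthonormal basis of $\cH$.

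Here are the earlier results that we need.

\begin{theorem}\label{known}
Let $\cJ$ be an ideal.

\noindent{\rm(1)} \textup{(\cite{DFWW}, \cite[Theorem 3.1]{K98}.)} A normal $T\in\cJ$ is in $\Com\cJ$ if and only if $|\lambda_1+\cdots+\lambda_n|\le nu_n$ for some $u\in\Sigma(\cJ)$ and all $n$.

\noindent{\rm(2)} \textup{(\cite[Theorems 7, 8 and Section 5]{SZ}.)} $\Jl$ is a logarithmically closed ideal. If $T\in\Jl$, then $\diag\{\lambda_n\}\in\Jl$ and $T-\diag\{\lambda_n\}\in\Com\Jl$. Moreover, $T\in\Com\Jl$ if and only if $\diag\{\frac1n(\lambda_1+\cdots+\lambda_n)\}\in\Jl$.

\noindent{\rm(3)} \textup{(\cite[Proposition 1.1]{DK}, \cite[Lemma 13]{SZ}.)} Every complex sequence $(\lambda_n)$ with $(|\lambda_n|)\in\Sigma(\Jl)$ is the eigenvalue sequence of an operator in $\cJ$.
\end{theorem}

If $T=\diag\{d_n\}$ with $|d_n|\le v_n$ and $v\in\Sigma(\cJ)$, then (1) remains true with $d_1+\cdots+d_n$ in place of $\lambda_1+\cdots+\lambda_n$. Indeed, both sums contain all the terms of modulus greater than $v_n$, so they differ by at most $2nv_n$. We use this without further comment, and we always write
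\[
\sigma_n=d_1+\cdots+d_n,\qquad \sigma_0=0.
\]

The first lemma explains the definition of tail stability. The quantity $v_n(n+M_n)$ already occurs in \cite{K98} and \cite{SZ}, and the infimum in the proof is modelled on \cite[Examples 1.5]{DK}.

\begin{lemma}\label{seq}
Let $v$ be strictly positive and decreasing, and write $t_n,M_n,r_n$ for $t_n(v),M_n(v),r_n(v)$.

\noindent{\rm(1)} If $|d_n|\le v_n$ and $|\sigma_n|\le nt_n$ for all $n$, then
\[
|\sigma_n|\le4(nv_n+r_n)\le4v_n(n+M_n).
\]
{\rm(2)} There is a real sequence $(d_n)$ satisfying the hypotheses of {\rm(1)} with $\sigma_n\ge r_n$ for all $n$.
\end{lemma}

\begin{proof}
(1) Let $m=n+\lfloor M_n\rfloor$, so that $M_n\le m$. Since
\[
v_1\cdots v_m=e^{M_n}v_n^n\,v_{n+1}\cdots v_m,
\]
the arithmetic-geometric mean inequality gives $mt_m\le e(nv_n+r_n)$. Now use $|\sigma_n|\le|\sigma_m|+r_n$ and $r_n\le M_nv_n$.

(2) Put $S_n=v_1+\cdots+v_n$ and define $(d_n)$ through its partial sums
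\[
\sigma_n=\inf_{m\ge1}\,(mt_m+|S_m-S_n|)\qquad(n\ge1).
\]
Then $0\le\sigma_n\le nt_n$ and $|\sigma_n-\sigma_{n-1}|\le v_n$. For $m<n$ the inequality of the means gives $mt_m+S_n-S_m\ge nt_n$, so only $m\ge n$ matter in the infimum. For these,
\[
mt_m=mv_me^{M_m/m}\ge M_mv_m\ge M_nv_m,
\]
while $r_n\le S_m-S_n+M_nv_m$.
\end{proof}

Next we need two dimension-free facts about matrices. The first is well known. The hermitian case of the second is due to Dykema, Fang and Skripka \cite{DFS}. The general case can be obtained by iterating the paving theorem, as in \cite{OZ}, but we give an elementary proof.

\begin{lemma}\label{mat}
Let $A$ be a $d\times d$ matrix with $\tr A=0$.

\noindent{\rm(1)} If $A$ is normal, then $A=[X,Y]$ with $\|X\|\le2\|A\|$ and $\|Y\|\le1$.

\noindent{\rm(2)} $A$ is a sum of two nilpotent matrices, each of norm at most $48\|A\|$.
\end{lemma}

\begin{proof}
(1) By the Steinitz lemma in the plane \cite{GS}, the eigenvalues can be ordered so that their partial sums $\theta_j$ satisfy $|\theta_j|\le2\|A\|$. In the corresponding eigenbasis let $Y$ be the truncated forward shift, and let $X=\diag\{\theta_j\}Y^*$.

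(2) Write $A=H+iK$ with $H,K$ hermitian, and put $\omega(A)=\|H\|+\|K\|$. We prove the bound $24\omega(A)$ by induction on $d$, the case $d=1$ being trivial. Multiplying by $i$ if necessary, assume $\|H\|\ge\|K\|$. Recall that every matrix has constant diagonal in some orthonormal basis \cite{F}.

Let $d=4p+q$ with $0\le q\le3$. Set aside $q$ vectors of a basis in which $A$ has zero diagonal. Let $A'=H'+iK'$ be the compression of $A$ to their orthogonal complement; its trace is zero. Order an orthonormal eigenbasis of $H'$ so that all partial sums of the eigenvalues have modulus at most $\|H\|$, and divide it into $p$ consecutive groups of four. In the span of the $j$th group choose an orthonormal basis $x_{j1},\dots,x_{j4}$ in which the compression of $A'$ has constant diagonal.

For each $l\le4$, the compression of $A$ to the span of $x_{1l},\dots,x_{pl}$ has trace $\frac14\tr A'=0$. Its real part is diagonal, with entries of modulus at most $\frac12\|H\|$. We have thus split $\mathbb C^d$ into at most seven proper orthogonal subspaces, on each of which the compression of $A$ has trace zero and $\omega$-value at most $\frac34\omega(A)$. By induction each compression is a sum of two nilpotents of norm at most $18\omega(A)$. Add the strictly upper block triangular part of $A$ to the direct sum of the first summands, and the strictly lower part to the direct sum of the second. These two parts have norm at most $6\|A\|\le 6\omega(A)$, which completes the induction.
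\end{proof}

The next lemma lets us move the trace of an arbitrary compact operator onto a diagonal corner. Block tridiagonal forms and similarities of this kind are familiar in commutator problems; compare the trace adjustments in \cite{L} and \cite{LY}. What matters here is that everything is controlled by the individual singular values.

\begin{lemma}\label{split}
Let $T$ be compact. There are an orthogonal decomposition $\cH=\bigoplus_{n\ge1}G_n$ with $2\le\dim G_n\le9$ and unit vectors $x_n\in G_n$ with the following properties. Let $P_n$ be the projection onto $G_1\oplus\cdots\oplus G_n$, let $P_0=0$, and put
\[
\gamma_n=9\|P_{n-1}^\perp TP_{n-1}^\perp\|,\qquad d_n=\tr\,(P_n-P_{n-1})T.
\]
{\rm(1)} $(\gamma_n)$ is decreasing and $|d_n|\le\gamma_n\le27s_n(T)$.

\noindent{\rm(2)} $TG_n$ and $T^*G_n$ are contained in $P_{9n}\cH$.

\noindent{\rm(3)} If $|\beta_n|\le C\gamma_n$ for some $C$ and all $n$, there is an invertible $X\in\BH$ commuting with every $P_n$ such that $\langle X^{-1}TXx_n,x_m\rangle=\beta_n\delta_{mn}$ for all $m,n$.

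\noindent{\rm(4)} If $T\in\Com\cI$ for an ideal $\cI$, then $|\sigma_n|\le nu_n$ for some $u\in\Sigma(\cI)$.
\end{lemma}

\begin{proof}
Suppose $G_1,\dots,G_{n-1}$ have been chosen, and let $F=P_{n-1}^\perp\cH$. We first find orthonormal $x_n,y_n\in F$ with
\begin{equation}\label{pair}
|\langle Ty_n,x_n\rangle|\ge\gamma_n/27 .
\end{equation}
This is trivial if $\gamma_n=0$. Otherwise take unit vectors $\xi,\eta\in F$ with $\langle T\xi,\eta\rangle=\gamma_n/9$. By compactness there are unit vectors $e\in F$, orthogonal to $\xi$ and $\eta$, with $\|Te\|+\|T^*e\|$ arbitrarily small. The vectors $\eta-\langle\eta,\xi\rangle e$ and $\xi+e$ are orthogonal and have norms between $1$ and $\sqrt2$. Normalizing them gives $x_n$ and $y_n$.

As the construction proceeds we list orthonormal bases of $G_1,G_2,\dots$ in a single sequence $(g_j)$, starting with $g_1=x_1$. Since each $G_j$ has dimension at least two, $g_n$ is available at the $n$th step. Let $G_n$ be spanned by $x_n$, $y_n$ and the projections onto $F$ of
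\[
Tx_n,\ Ty_n,\ T^*x_n,\ T^*y_n,\ Tg_n,\ T^*g_n,\ e_n.
\]
These seven vectors then lie in $P_n\cH$. Hence the $G_n$ span $\cH$, and (2) holds because $G_n$ lies in the span of $g_1,\dots,g_{9n}$. It also follows that the compression of $T$ to the closed span of all the $x_n,y_n$ is the direct sum of its compressions to the planes spanned by the individual pairs. As $(\gamma_n)$ is clearly decreasing, \eqref{pair} gives $s_n(T)\ge\gamma_n/27$. The bound on $d_n$ follows from $\dim G_n\le9$.

For (3), use \eqref{pair} to choose a bounded sequence $(c_n)$ such that
\[
\langle Tx_n,x_n\rangle+c_n\langle Ty_n,x_n\rangle=\beta_n.
\]
Put $N=\sum c_n\langle\cdot,x_n\rangle y_n$ and $X=1+N$. Then $X^{-1}=1-N$ and $N^*x_m=0$, so
\[
\langle X^{-1}TXx_n,x_m\rangle=\langle T(x_n+c_ny_n),x_m\rangle=\beta_n\delta_{mn}.
\]

For (4), let $T=\sum_{j=1}^p[A_j,B_j]$ with $A_j\in\cI$. Replacing each $A_j$ by a best approximation of rank less than $n$, we obtain an operator $T_1$ of trace zero and rank at most $2pn$ with $\|T-T_1\|\le2\sum_j\|B_j\|s_n(A_j)$. The operator $T_2=T-P_n^\perp TP_n^\perp$ has trace $\sigma_n$ and rank at most $18n$. Therefore
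\[
|\sigma_n|=|\tr(T_2-T_1)|\le(2p+18)\,n\Bigl(\gamma_n+2\sum_j\|B_j\|s_n(A_j)\Bigr).\qedhere
\]
\end{proof}

We come to the principal construction. In \cite[Lemma 1.4]{DK} certain diagonal operators are shown to be quasi-nilpotent modulo $\Com\cJ$. We need an exact decomposition, and obtain it by using an entire function to design a perturbation that removes all the eigenvalues. For rank one perturbations of self-adjoint operators, a method of this type appears in \cite{BY}.

\begin{theorem}\label{key}
Let $\cJ$ be an ideal and let $\gamma,v\in\Sigma(\cJ)$, with $v$ strictly positive. Suppose that $|d_n|\le\gamma_n\le v_n$ and $|\sigma_n|\le nt_n(v)$ for all $n$. Put
\[
I_k=\{n:\ 2^{-k-1}<\gamma_n\le2^{-k}\}\qquad(k\in\mathbb Z).
\]
Then there is a sequence $(\beta_n)$ such that:

\noindent{\rm(1)} $|\beta_n|\le16\gamma_n$ for all $n$, and $\sum_{n\in I_k}\beta_n=\sum_{n\in I_k}d_n$ for all $k$;

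\noindent{\rm(2)} $\diag\{d_n-\beta_n\}\in\Com\cJ$;

\noindent{\rm(3)} $\diag\{\beta_n\}$ is a sum of two quasi-nilpotent members of $\cJ$.
\end{theorem}

\begin{proof}
For each nonempty $I_k$ let $m_k=|I_k|$ and $\tau_k=\sum_{n\in I_k}d_n$, so that $|\tau_k|\le m_k2^{-k}$. Define $\beta_n$ for $n\in I_k$ by factoring a truncated exponential:
\[
p_k(z)=\sum_{j=0}^{m_k}\frac{(-\tau_kz)^j}{j!}=\prod_{n\in I_k}(1-\beta_nz).
\]
If $\gamma_n=0$, put $\beta_n=0$. Comparing coefficients of $z$ gives $\sum_{n\in I_k}\beta_n=\tau_k$.

The function $E_k(z)=e^{\tau_kz}p_k(z)$ has derivative $\tau_ke^{\tau_kz}(-\tau_kz)^{m_k}/m_k!$. Thus, if $y=2^{-k}|z|\le\frac18$,
\begin{equation}\label{Ek}
|E_k(z)-1|\le e^{m_ky}\frac{(m_ky)^{m_k+1}}{(m_k+1)!}\le(ye^{1+y})^{m_k+1}\le4y\le\tfrac12 .
\end{equation}
In particular $p_k$ has no zeros in this disc, so $|\beta_n|\le8\cdot2^{-k}\le16\gamma_n$ for $n\in I_k$. This proves (1). The partial sums of $(d_n-\beta_n)$ vanish at the end of each $I_k$, so the $n$th has modulus at most $34n\gamma_n$. Hence (2) follows from Theorem \ref{known}(1).

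We turn to (3). By \eqref{Ek}, $f=\prod_kE_k$ is an entire function with $f(0)=1$ and $f'(0)=0$. Put $f_0=f$ and
\[
f_n(z)=f(z)\prod_{j=1}^n(1-\beta_jz)^{-1}.
\]
Each $f_n$ is entire, and its zeros are the points $1/\beta_j$ with $j>n$ and $\beta_j\ne0$. We claim that
\begin{equation}\label{low}
|f_{n-1}(z)|^{-1}\le2\cdot3^n\,\frac{v_1\cdots v_n}{v_n^n}\qquad\text{for }|z|\le\rho_n:=\frac1{16v_n}.
\end{equation}
If $2^{-k}\rho_n>\frac18$, then $\gamma_j>v_n\ge\gamma_n$ for $j\in I_k$. So the union of these sets $I_k$ is $\{1,\dots,l\}$ for some $0\le l<n$, and
\[
\frac1{f_{n-1}(z)}=e^{-\sigma_lz}\prod_{l<j<n}(1-\beta_jz)\prod_{2^{-k}\rho_n\le1/8}E_k(z)^{-1}.
\]
For $|z|\le\rho_n$, the last product has modulus at most $\prod_{j\ge1}(1-2^{-j})^{-1}<4$, by \eqref{Ek}. For $j>l$ we have $|\beta_j|\rho_n\le1$ and $|d_j|\rho_n\le\frac18$. So the middle product has modulus at most $2^{n-1}$, and Lemma \ref{seq}(1) gives
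\[
|\sigma_l|\rho_n\le\frac n8+|\sigma_n|\rho_n\le\frac n8+\frac{n+M_n(v)}4 .
\]
Since $2e^{3/8}<3$ and $e^{M_n(v)}=v_1\cdots v_n/v_n^n$, this proves \eqref{low}.

If all the $\beta_n$ vanish, (3) is trivial. Otherwise they are not all equal, since they tend to zero, and after permuting finitely many of them we may suppose that $\beta_1\ne\beta_2$. This replaces $B=\diag\{\beta_n\}$ by a unitarily equivalent operator. It changes only finitely many $f_n$, so \eqref{low} still holds for large $n$.

Let $R_n$ be the Taylor polynomial of order $n$ of $1/f_n$ at the origin, and let $c_n$ be the coefficient of $z^n$ in $1/f_{n-1}$. Then $R_0=1$ and $c_1=0$. From $1/f_n=(1-\beta_nz)/f_{n-1}$ we get $R_n=(1-\beta_nz)R_{n-1}+c_nz^n$, that is,
\[
R_nf_n=R_{n-1}f_{n-1}+c_nz^nf_n .
\]
Fix $z$. For large $n$ we have $|z|\le\rho_n/2$, and Cauchy's estimates applied to \eqref{low} give
\begin{equation}\label{cn}
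|c_n|\le2\cdot48^nv_1\cdots v_n,\qquad
\Bigl|\frac1{f_{n-1}(z)}-R_{n-1}(z)\Bigr|\le4(48|z|)^nv_1\cdots v_n .
\end{equation}
Also $f_n(z)=O(2^n)$, because $\beta_n\to0$. Since $v_n\to0$, it follows that $R_n(z)f_n(z)\to1$. Hence
\begin{equation}\label{newton}
1=f(z)+\sum_{n=2}^\infty c_nz^nf_n(z)\qquad(z\in\mathbb C).
\end{equation}

Put $w_n=96v_n$ and $q_n=-c_n/(w_2\cdots w_n)$ for $n\ge2$. By \eqref{cn}, $q_n=O(2^{-n})$. Define
\[
Qe_1=\beta_1e_1+\sum_{n\ge2}q_ne_n,\qquad Qe_n=\beta_ne_n+w_ne_{n-1}\quad(n\ge2).
\]
This is the sum of $B$, a weighted shift in $\cJ$ and an operator of rank at most one. So $Q\in\cJ$.

Suppose $1/z$ is a nonzero point of the spectrum of $Q$. As $Q$ is compact, a nonzero bounded functional $\phi$ annihilates the range of $1-zQ$. The numbers $\phi_n=\phi(e_n)$ satisfy
\[
(1-\beta_nz)\phi_n=zw_n\phi_{n-1}\quad(n\ge2),\qquad(1-\beta_1z)\phi_1=z\sum_{n\ge2}q_n\phi_n .
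\]
Choose $m\ge1$ with $\beta_nz\ne1$ for all $n>m$. Then $f_m(z)\ne0$, and a solution of the recurrence is determined by its $m$th term. Therefore $\phi_n=a\,w_2\cdots w_nz^{n-1}f_n(z)$ for some constant $a$ and all $n\ge1$. By \eqref{newton} the remaining equation reads $af(z)=a(f(z)-1)$. Thus $a=0$, a contradiction. So $Q$ is quasi-nilpotent.

Finally let $B'=B+w_2\langle\cdot,e_2\rangle e_1$. The operator $B'-Q$ has range in $e_1^\perp$, and on $e_1^\perp$ it is a weighted shift with weights tending to zero. Hence it is quasi-nilpotent, and $B'=Q+(B'-Q)$ is a sum of two quasi-nilpotent members of $\cJ$. Since $\beta_1\ne\beta_2$, the operator $B$ is similar to $B'$, and (3) follows.
\end{proof}

\section{The main results}

We regard a direct sum $T_1\oplus\cdots\oplus T_p$ of members of $\cJ$ as the operator $\sum V_jT_jV_j^*$ on $\cH$, where the $V_j$ are isometries with $\sum V_jV_j^*=1$. It differs from $T_1+\cdots+T_p$ by $\sum[V_jT_j,V_j^*]\in\Com\cJ$.

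\begin{theorem}\label{main}
Let $\cJ$ be any ideal, let $T\in\cJ$ and let $\lambda_n=\lambda_n(T)$. The following are equivalent.

\noindent{\rm(1)} $T$ is a sum of two quasi-nilpotent members of $\cJ$.

\noindent{\rm(2)} $T$ is a finite sum of quasi-nilpotent members of $\cJ$.

\noindent{\rm(3)} $T-Q\in\Com\cJ$ for some quasi-nilpotent $Q\in\cJ$.

\noindent{\rm(4)} Some operator in $\Com\cJ$ has eigenvalue sequence $(\lambda_n)$.

\noindent{\rm(5)} $T\in\Com\Jl$.

\noindent{\rm(6)} There is $v\in\Sigma(\cJ)$ with $\frac1n|\lambda_1+\cdots+\lambda_n|\le(v_1\cdots v_n)^{1/n}$ for all $n$.
\end{theorem}

\begin{proof}
Trivially (1) implies (2). Given (2), the direct sum of the summands serves as $Q$ in (3). Given (3), the operator $T\oplus(-Q)$ serves in (4). By Theorem \ref{known}(2), (4) implies (5).

If $\cJ$ is the finite rank ideal, then $\Jl=\cJ$, and each of (5) and (6) says that $\tr T=0$. In that case (1) follows from Lemma \ref{mat}(2). From now on we may therefore enlarge any member of $\Sigma(\cJ)$ so as to make it strictly positive.

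Let $D=\diag\{\lambda_n\}$. By Theorem \ref{known}(2), (5) is equivalent to $D\in\Com\Jl$. If this holds, then $|\lambda_1+\cdots+\lambda_n|\le nu_n$ with $u\in\Sigma(\Jl)$, and $u_n\le t_n(u)\le t_n(v)$ for some $v\in\Sigma(\cJ)$. This is (6). Conversely, given (6), apply Theorem \ref{key} in the ideal $\Jl$, with $d_n=\lambda_n$, $\gamma_n=|\lambda_n|$ and $v_n+|\lambda_n|$ in place of $v_n$. All quasi-nilpotent members of $\Jl$ lie in $\Com\Jl$, by Theorem \ref{known}(2). So $D\in\Com\Jl$.

It remains to deduce (1) from (5). Apply Lemma \ref{split} to $T$. By its parts (1) and (4), the latter with $\cI=\Jl$, there is a strictly positive $v\in\Sigma(\cJ)$ with $|d_n|\le\gamma_n\le v_n$ and $|\sigma_n|\le nt_n(v)$. Take $(\beta_n)$ from Theorem \ref{key}, and then $X$ from Lemma \ref{split}(3). Let $U$ be the closed span of $(x_n)$. With respect to $U\oplus U^\perp$,
\[
X^{-1}TX=\begin{pmatrix}B&Y\\ Z&R\end{pmatrix},\qquad B=\diag\{\beta_n\}=Q_1+Q_2,
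\]
where $Q_1,Q_2\in\cJ$ are quasi-nilpotent.

We now decompose $R$. Working in $U^\perp$, let $\Pi_k$ be the projection onto $\bigoplus_{n\in I_k}(G_n\ominus\mathbb Cx_n)$, and let $\Pi_{>k}=1-\sum_{j\le k}\Pi_j$. Since $X$ commutes with every $P_n$, we have
\[
\tr\Pi_kR\Pi_k=\sum_{n\in I_k}(d_n-\beta_n)=0,\qquad\|\Pi_{>k-1}R\,\Pi_{>k-1}\|\le C2^{-k},
\]
with $C$ independent of $k$. By Lemma \ref{mat}(2), $\Pi_kR\Pi_k=N_k+N_k'$, where $N_k,N_k'$ are nilpotent operators on the range of $\Pi_k$, of norm at most $48C2^{-k}$. Then $R=R_1+R_2$, where
\[
R_1=\sum_k(N_k+\Pi_kR\,\Pi_{>k}),\qquad R_2=\sum_k(N_k'+\Pi_{>k}R\,\Pi_k).
\]
In each series the $k$th term has rank at most $8|I_k|$ and norm at most $49C2^{-k}$. Thus $s_{8n}(R_j)\le98C2^{-k}\le196C\gamma_n$ for $n\in I_k$, while $s_{8n}(R_j)=0$ if $\gamma_n=0$. So $R_1,R_2\in\cJ$.

The partial sums of both series are block triangular with nilpotent diagonal blocks, and hence nilpotent. An isolated point of the spectrum cannot disappear under small perturbations, so the compact limits $R_1,R_2$ are quasi-nilpotent. Therefore
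\[
X^{-1}TX=\begin{pmatrix}Q_1&Y\\0&R_1\end{pmatrix}+\begin{pmatrix}Q_2&0\\ Z&R_2\end{pmatrix}
\]
is a sum of two quasi-nilpotent members of $\cJ$, and so is $T$.
\end{proof}

A \emph{trace} on $\cJ$ is a linear functional vanishing on $\Com\cJ$. As in \cite{DK}, we call it \emph{spectral} if its value at $T$ depends only on the nonzero eigenvalues of $T$ and their multiplicities. For positive traces, compare the next result with \cite[Theorem 10]{SZ}.

\begin{corollary}\label{traces}
For a trace $\varphi$ on any ideal $\cJ$ the following are equivalent.

\noindent{\rm(1)} $\varphi$ is spectral.

\noindent{\rm(2)} $\varphi$ vanishes on the quasi-nilpotent members of $\cJ$.

\noindent{\rm(3)} $\varphi$ extends to a trace $\tilde\varphi$ on $\Jl$.

\noindent In this case $\varphi(T)=\tilde\varphi(\diag\{\lambda_n(T)\})$ for all $T\in\cJ$.
\end{corollary}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $\varphi$ vanishes on $\cJ\cap\Com\Jl$ by Theorem \ref{main}. So it has a linear extension to $\Jl$ which vanishes on $\Com\Jl$. If (3) holds, the formula, and with it (1), follows from Theorem \ref{known}(2).
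\end{proof}

We can now say exactly when the commutator subspace has a spectral characterization.

\begin{theorem}\label{tail}
For an ideal $\cJ$ the following are equivalent.

\noindent{\rm(1)} $\cJ$ is tail stable.

\noindent{\rm(2)} Every quasi-nilpotent member of $\cJ$ lies in $\Com\cJ$.

\noindent{\rm(3)} An operator $T\in\cJ$ lies in $\Com\cJ$ if and only if \eqref{geo} holds for some $v\in\Sigma(\cJ)$.

\noindent{\rm(4)} Whether $T\in\cJ$ lies in $\Com\cJ$ depends only on $(\lambda_n(T))$.

\noindent{\rm(5)} Every $T\in\cJ$ satisfying \eqref{ces} lies in $\Com\cJ$.

\noindent{\rm(6)} Every trace on $\cJ$ is spectral.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, (2) implies (3). Clearly (3) implies (4). It also implies (5), since \eqref{ces} gives $T\in\Com\Jl$ and hence \eqref{geo}. Each of (4) and (5) obviously implies (2). Since $\Com\cJ$ is the common kernel of all traces, Corollary \ref{traces} shows that (2) and (6) are equivalent.

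It remains to compare (1) and (2). Both hold for the finite rank ideal, so we exclude that case.

Assume (1), and let $Q\in\cJ$ be quasi-nilpotent. Then $Q$ lies in the self-adjoint space $\Com\Jl$, and so does its real part $H$. By Theorem \ref{main}, the sequence $d_n=\lambda_n(H)$ satisfies the hypotheses of Lemma \ref{seq}(1) for some strictly positive $v\in\Sigma(\cJ)$. That lemma and tail stability give $|\sigma_n|\le4n(v_n+u_n)$ with $u\in\Sigma(\cJ)$. Hence $H\in\Com\cJ$ by Theorem \ref{known}(1). The imaginary part is treated in the same way, and (2) follows.

Assume (2), and let $v\in\Sigma(\cJ)$ be strictly positive. Take $(d_n)$ from Lemma \ref{seq}(2), and apply Theorem \ref{key} with $\gamma=v$. Both $\diag\{\beta_n\}$ and $\diag\{d_n-\beta_n\}$ lie in $\Com\cJ$, and hence so does $\diag\{d_n\}$. Thus $r_n(v)\le\sigma_n\le nu_n$ for some $u\in\Sigma(\cJ)$.
\end{proof}

The other half of Kalton's criterion requires more of the ideal. In the next theorem, the implication from (1) to (2) is that of \cite{SZ}, and the countably generated case follows from \cite{DK}.

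\begin{theorem}\label{logc}
For an ideal $\cJ$ the following are equivalent.

\noindent{\rm(1)} $\cJ$ is logarithmically closed.

\noindent{\rm(2)} An operator $T\in\cJ$ lies in $\Com\cJ$ if and only if \eqref{ces} holds.

\noindent{\rm(3)} Every $T\in\Com\cJ$ satisfies \eqref{ces}.
\end{theorem}

\begin{proof}
Only the implication from (3) to (1) needs proof. Let $u\in\Sigma(\Jl)$. We must show that $u\in\Sigma(\cJ)$, and may suppose that $u$ is strictly positive.

For $k\ge0$ put $a_k=\exp(2^{1-k})u_{2^k}$. Form a sequence $(\lambda_n)$ from consecutive blocks, the $k$th consisting of $2^k$ copies of $a_k$ followed by $2^k+1$ copies of $-a_k/(1+2^{-k})$. Each block has sum zero. Since $a_{k+1}<a_k/(1+2^{-k})$, the moduli decrease, and distinct values have distinct moduli. So there is no ambiguity in the ordering.

The indices in the $k$th block satisfy $2^k\le n\le2^{k+3}$. Hence both $|\lambda_n|$ and $\frac1n|\lambda_1+\cdots+\lambda_n|$ are at most $e^2u_{\lceil n/8\rceil}$. By Theorem \ref{known}, $(\lambda_n)$ is the eigenvalue sequence of an operator in $\cJ\cap\Com\Jl$. By Theorem \ref{main} it is then the eigenvalue sequence of an operator in $\Com\cJ$. So (3) gives
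\[
W=\diag\{\tfrac1n(\lambda_1+\cdots+\lambda_n)\}\in\cJ.
\]
For $k\ge1$, at least $2^{k-1}$ entries of $W$ in the $k$th block are not less than $a_k/16$. Thus $u_{2^k}\le16s_{2^{k-1}}(W)$, and $u\in\Sigma(\cJ)$.
\end{proof}

In particular, logarithmically closed ideals are tail stable, while the ideals of \cite[Examples 1.5]{DK} are not. The next example shows that Theorems \ref{tail} and \ref{logc} describe different classes.

\begin{example}
Let $n_0=0$ and $n_k=(k+2)!$ for $k\ge1$. Given $1=\epsilon_0>\epsilon_1>\cdots>0$, put $v_n=\epsilon_kn^{-2}$ for $n_k<n\le n_{k+1}$. Let $\cJ$ be generated by $\diag\{v_n\}$. Then $\Sigma(\cJ)$ consists of the decreasing nonnegative $w$ with $w_n\le Cv_{\lceil n/C\rceil}$ for some $C\in\mathbb N$. Since $n^2v_n$ decreases, any such $w$ satisfies $\sum_{j>n}w_j\le2C^2nv_{\lceil n/C\rceil}$. So $\cJ$ is tail stable.

Now put $u_n=k\epsilon_k$ if $n_k\le n\le kn_k+1$ for some $k\ge1$, and $u_n=v_n$ otherwise. On the $k$th of these intervals the first ratio $u_n/v_n$ is $kn_k^2\epsilon_k/\epsilon_{k-1}$, and the others equal $kn^2$. If each $\epsilon_k/\epsilon_{k-1}$ is small enough, then $u$ is decreasing and $u_1\cdots u_n\le v_1\cdots v_n$ for all $n$. However, for $n=kn_k+1$ and $k>C$ we have $u_n=k\epsilon_k>Cv_{\lceil n/C\rceil}$. Thus $\cJ$ is not logarithmically closed.
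\end{example}

We finish with the number of commutators. Dilations of the index set, used below to move traces between blocks, go back to \cite{K89} and \cite{DFWW}. The treatment of off-diagonal blocks by separating spectra is classical.

\begin{theorem}\label{two}
Let $\cI_1$ be an ideal, let $\cI_2$ be an ideal or $\BH$, and let $\cJ=\cI_1\cI_2$. Every $T\in\Com\cJ$ can be written as
\[
T=[A_1,B_1]+[A_2,B_2]\qquad\text{with }A_1,A_2\in\cI_1,\quad B_1,B_2\in\cI_2 .
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{split} with $\beta_n=d_n$. The conclusion is invariant under similarity, so we may replace $T$ by $X^{-1}TX$. This preserves the numbers $d_n$ and part (2) of the lemma, and now $\langle Tx_n,x_m\rangle=d_n\delta_{mn}$. There is $v\in\Sigma(\cJ)$ with
\[
\|P_{n-1}^\perp TP_{n-1}^\perp\|\le v_n,\qquad|\sigma_n|\le nv_n .
\]
By the singular value inequalities for sums and products, $v_n\le v_n'v_n''$ with $v'\in\Sigma(\cI_1)$ and $v''\in\Sigma(\cI_2)$. (If $\cI_2=\BH$, take $v_n''=1$.) For $k\ge0$ put
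\[
a_k=v'_{\lceil9^{k-1}\rceil},\quad b_k=v''_{\lceil9^{k-1}\rceil},\quad
\Delta_k=\{n:9^k\le n<9^{k+1}\},\quad\cH_k=\bigoplus_{n\in\Delta_k}G_n .
\]

Given a decreasing sequence $c$, call an operator \emph{$c$-banded} if it is block tridiagonal for $(\cH_k)$ and its $(k,l)$ block has norm at most $Cc_{\min(k,l)}$, for some constant $C$. Deleting the blocks with $\min(k,l)<m$ changes such an operator by rank less than $2\cdot9^{m+1}$, and leaves norm at most $3Cc_m$. Hence $a$-banded operators lie in $\cI_1$ and $b$-banded operators lie in $\cI_2$. By Lemma \ref{split}(2), $T$ is $ab$-banded.

Let $L_{2k}$ be the span of $\{x_n:n\in\Delta_k\}$, and let $L_{2k+1}=\cH_k\ominus L_{2k}$. We choose the first commutator so that the remainder has normal compressions of trace zero on all the spaces $L_p$.

Put $\eta_k=\sigma_{9^{k+1}-1}/|\Delta_k|$. Then $|\eta_k|\le2v_{9^k}\le2a_{k+1}b_{k+1}$. With the convention $0/0=0$, define
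\[
B_1x_n=b_kx_{9n},\qquad A_1x_{9n}=(\eta_k/b_k)x_n\qquad(n\in\Delta_k),
\]
and let $A_1x_m=0$ if $9\nmid m$. Then $[A_1,B_1]$ is diagonal on the vectors $x_n$. On $L_{2k}$ it has norm at most $4a_kb_k$ and trace $\sigma_{9^{k+1}-1}-\sigma_{9^k-1}$, which is also the trace of the compression of $T$. The compression of $T$ to $L_{2k+1}$ has trace zero. By Lemma \ref{mat}(1) we can define $A_1,B_1$ on $L_{2k+1}$, with norms at most $2a_k$ and $b_k$, so that their commutator is the skew-hermitian part of this compression.

Now $A_1$ is $a$-banded, $B_1$ is $b$-banded, and $S=T-[A_1,B_1]$ is $ab$-banded. Write $S=(S_{pq})$ with respect to $(L_p)$. Each $S_{pp}$ is normal with trace zero, and $S_{pq}=0$ for $|p-q|>3$. By Lemma \ref{mat}(1), $S_{pp}=[Z_{pp},Y_p]$ with $\|Z_{pp}\|\le Ca_{\lfloor p/2\rfloor}$ and $\|Y_p\|\le b_{\lfloor p/2\rfloor}$. Put
\[
z_p=3i^{\,p}\,b_{\lfloor p/2\rfloor},\qquad B_2=\bigoplus_p(Y_p+z_p).
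\]
Then $B_2$ is $b$-banded.

For $p\ne q$ with $S_{pq}=0$, put $Z_{pq}=0$. If $p\ne q$ and $S_{pq}\ne0$, let $k=\lfloor\min(p,q)/2\rfloor$. Then $b_k>0$, and $|z_p-z_q|\ge3b_k$ because $0<|p-q|\le3$. On the finite-dimensional space of operators from $L_q$ to $L_p$, the map
\[
Z\mapsto Z(Y_q+z_q)-(Y_p+z_p)Z
\]
is therefore bounded below by $b_k$. So it takes the value $S_{pq}$ at some $Z_{pq}$ with $\|Z_{pq}\|\le Ca_k$. The operator $A_2=(Z_{pq})$ is $a$-banded, and $[A_2,B_2]=S$.
\end{proof}

The number two cannot be reduced in general. A rank one projection lies in $\Com\mathcal C_2$ by Theorem \ref{known}(1), but Brown \cite{B} proved that a finite rank commutator of two operators in $\mathcal C_4$ has trace zero.

\end{document}
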